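\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newcommand{\RR}{\mathscr R}
\newcommand{\R}{\mathbb R}
\newcommand{\zero}{\widehat 0}
\newcommand{\mult}{\operatorname{mult}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Jordan blocks, cutoff and $\RR$-trivial monoids]{Jordan blocks, cutoff and random walks on $\RR$-trivial monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We sharpen the theory of random walks on $\RR$-trivial monoids due to Ayyer, Schilling, Steinberg and Thi\'ery. We replace their sufficient condition for diagonalizability by one that is best possible among conditions on the eigenvalues. For Karnofsky--Rhodes monoids we determine the minimal polynomial of the transition matrix for all probabilities on the generators, and we bound the distance to stationarity from below. We then prove their conjecture on the spectrum of the Toom--Tsetlin model, and show that the exchange walk on a Coxeter group of type $A$, $B$ or $D$ has cutoff at time $4\ell(w_0)$ with a Tracy--Widom profile.
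\end{abstract}

\maketitle

\section{Introduction}

Many Markov chains are run by applying independent random maps to a finite set. When the monoid generated by these maps has only one-dimensional irreducible representations, the transition matrix can be triangularized and its eigenvalues can be read off. This idea goes back to the hyperplane walks of~\cite{BHR,BD}. Brown~\cite{Brown} extended it to left regular bands, where the transition matrix is always diagonalizable (see also~\cite{Ste10}), and Steinberg~\cite{Ste06} computed the spectrum for a much wider class of monoids.

Ayyer, Schilling, Steinberg and Thi\'ery~\cite{ASST} developed the theory for $\RR$-trivial monoids. Their formulas for the eigenvalues and the stationary distribution are exact, but their other two general results go in one direction only. Diagonalizability is proved under a sufficient condition \cite[Theorem~4.3]{ASST}, and the distance to stationarity is bounded from above by the tail of an absorption time \cite[Theorem~3.4]{ASST}. Rhodes and Schilling later extended the formula for the stationary distribution to all finite chains~\cite{RS19} and gave further upper bounds on mixing times~\cite{RS22}. This paper supplies the other directions.

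For an arbitrary action of an $\RR$-trivial monoid, Theorem~\ref{t:criterion} gives a condition for diagonalizability in terms of M\"obius inversion. It strictly extends the condition of~\cite{ASST}, and when it fails, almost every walk with the same eigenvalues has a nontrivial Jordan block. Theorem~\ref{t:minpoly} bounds the sizes of the Jordan blocks of every $\RR$-trivial walk. For walks on the minimal ideal of a Karnofsky--Rhodes monoid the bound is attained, with no genericity assumption. For the same class, Theorem~\ref{t:lower} bounds the distance to stationarity from below.

One case is not completely settled. If the monoid is not Karnofsky--Rhodes and the support of the walk is prescribed, our conditions for diagonalizability are only sufficient. Examples~\ref{e:hidden} and~\ref{e:affine} show that they need not be necessary there.

We also obtain exact answers for two of the chains introduced in~\cite{ASST}.

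\smallskip
\paragraph{\textbf{The Toom--Tsetlin model}}
This is a self-organizing library with several copies of each book. In the variant with interlibrary loan, the multiplicities of the eigenvalues were expressed in~\cite{ASST} as alternating sums, and were conjectured to be multiples of derangement numbers of words \cite[Conjecture~6.8]{ASST}. We prove the conjecture.

\smallskip
\paragraph{\textbf{The exchange walk}}
This chain lives on the reduced words for the longest element $w_0$ of a finite Coxeter group of rank $n$. For uniform probabilities its mixing time was shown in~\cite{ASST} to be $O(n\,\ell(w_0))$ in general and, using~\cite{BBHM}, $O(n^2)$ in type $A$. We prove that in types $A$, $B$ and $D$ it is $(4+o(1))\ell(w_0)$, and we find the limit profile.

The relevant absorption time is that of the oriented swap process~\cite{AHR}. Its limit law was found by Bufetov, Gorin and Romik~\cite{BGR} in type $A$ and by He~\cite{He} in type $B$. Together with~\cite{ASST}, these results give the upper bounds in those two types. What we add is the matching lower bound in all three types, and the limit law in type $D$, which is the remaining classical case of a question raised in~\cite{He}. Tracy--Widom profiles have appeared before for the asymmetric exclusion process~\cite{BN} and for biased card shuffling~\cite{Zhang}.

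\smallskip
\paragraph{\textbf{Structure of the paper}}
Section~\ref{s:background} fixes notation. Sections~\ref{s:jordan} and~\ref{s:mixing} contain the general results on Jordan blocks and on mixing. Section~\ref{s:toom} treats the Toom--Tsetlin model and Section~\ref{s:exchange} the exchange walk.

\section{Background on $\RR$-trivial random walks}\label{s:background}

The facts in this section are from \cite[Sections~2--4]{ASST}.

\subsection{Monoids and spectra}
Throughout, $M$ is a finite \emph{$\RR$-trivial} monoid: $uM=vM$ implies $u=v$. Its minimal ideal $\zero$ consists of the elements $u$ with $uM=\{u\}$. The left ideals generated by idempotents form a lattice $\Lambda$ under inclusion, with M\"obius function $\mu$. For $X\in\Lambda$ fix an idempotent $e_X$ with $X=Me_X$. Define $c\colon M\to\Lambda$ by $c(u)=Mu^\omega$, where $u^\omega$ is the idempotent power of $u$.

The irreducible representations of $M$ are the characters $\chi_X$, $X\in\Lambda$, where $\chi_X(u)$ is $1$ if $c(u)\ge X$ and $0$ otherwise. They identify the quotient of the algebra $\R M$ by its radical $\mathfrak J$ with $\R^\Lambda$.

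Let $M$ act on the left of a finite set $\Omega$, and let $P\in\R M$ be a probability with support $S$. The \emph{transition matrix} $T$ is the matrix of $P$ acting on $\R\Omega$. Its eigenvalues are the numbers $\lambda_X=\chi_X(P)$, with multiplicities (possibly zero) determined by
\begin{equation}\label{eq:mult}
|e_X\Omega|=\sum_{Y\le X}\mult(Y).
\end{equation}
For $u\in M$ put $\lambda(u)=P(\{v: uv=u\})$. This is one of the $\lambda_X$, written $\lambda_{d(u)}$ in~\cite{ASST}. Theorem~4.3 of that paper says that $T$ is diagonalizable provided that
\begin{equation}\label{eq:old}
\lambda(u)\ne\lambda(u')\quad\text{whenever } u'\in u\langle S\rangle \text{ and } u'\neq u .
\end{equation}

\subsection{The right random walk}
Let $\xi_1,\xi_2,\dots$ be independent with law $P$ and put $Z_t=\xi_1\cdots\xi_t$, so that $Z_t$ has law $P^t$. Suppose that $S$ generates $M$ and that $\Omega=\zero$. Then $Z_t$ enters $\zero$ at a finite time $\tau$ and is constant afterwards. The law $\pi$ of its final value $Z_\infty$ is the stationary distribution of $T$, and
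\begin{equation}\label{eq:upper}
\Delta(t):=\max_{\alpha\in\zero}\|T^t\delta_\alpha-\pi\|_{TV}\le\Pr(\tau>t).
\end{equation}
If the right walk is started at $u$ instead of $1$, its final value has law $u\pi$.

\subsection{Karnofsky--Rhodes monoids}
The monoid $M$ is \emph{Karnofsky--Rhodes} with respect to a generating set $S$ if its labelled right Cayley graph, with loops removed, is a tree rooted at $1$. Free left regular bands and the free tree monoids of~\cite{ASST} are examples. We count an element among its own ancestors and descendants, and call it \emph{branching} if it has at least two children.

The leaves of the tree form $\zero$, and $u\zero$ is the set of leaves descending from $u$. So $u$ acts on $\zero$ as a nonconstant map exactly when it has a branching descendant. For $y\in u\zero$,
\begin{equation}\label{eq:product}
(u\pi)(y)=\prod_{v\to va}\frac{P(a)}{1-\lambda(v)},
\end{equation}
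where the product runs over the edges from $u$ to $y$.

\section{Diagonalizability and Jordan blocks}\label{s:jordan}

\subsection{The optimal condition on the eigenvalues}
Let $r(X,Y)$ be the dimension of the span of the matrices by which the elements of $e_XMe_Y$ act on $\R\Omega$. When $\Omega=M$, this is simply $|e_XMe_Y|$. Put
\[
\kappa(X,Y)=\sum_{X'\le X}\ \sum_{Y'\le Y}\mu(X',X)\,\mu(Y',Y)\,r(X',Y').
\]
These integers do not depend on $P$. The proof below identifies them as Cartan invariants. For $\Omega=M$ the formula is a case of Thi\'ery's~\cite{Thiery}; see also~\cite{DHST}.

\begin{theorem}\label{t:criterion}
Let $P$ be a probability on an $\RR$-trivial monoid $M$ acting on $\Omega$, and consider the condition
\begin{equation}\label{eq:new}
\kappa(X,Y)\le\delta_{X,Y}\quad\text{for all } X,Y\in\Lambda\text{ with }\lambda_X=\lambda_Y .
\end{equation}
\begin{enumerate}
\item If \eqref{eq:new} holds, then $T$ is diagonalizable.
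\item Suppose that \eqref{eq:new} fails and that $P$ gives positive mass to every fibre of $c$. Then, for almost every probability with the same values $(\lambda_X)_{X\in\Lambda}$, the transition matrix is not diagonalizable.
\end{enumerate}
\end{theorem}

We record a consequence before giving the proof.

\begin{corollary}\label{c:generic}
If $\kappa(X,X)\le1$ for all $X$, then almost every probability on $M$ has a diagonalizable transition matrix on $\Omega$. Otherwise almost none does. Every probability of full support has a diagonalizable transition matrix if and only if $\kappa(X,X)\le 1$ for all $X$ and $\kappa(X,Y)=0$ for all incomparable $X,Y$.
\end{corollary}

\begin{proof}
For almost every $P$ the $\lambda_X$ are distinct, so the first two claims follow from the theorem and Fubini's theorem. Now let $P$ have full support. If $X<Y$, then $\lambda_X-\lambda_Y\ge P(e_X)>0$. If $X$ and $Y$ are incomparable, then $\lambda_X-\lambda_Y$ is positive for $P$ near $e_X$ and negative for $P$ near $e_Y$, so it vanishes for some $P$ of full support. The last claim follows.
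\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:criterion}]
Write $A=\R M$ and let a bar denote the image in $\operatorname{End}(\R\Omega)$. Choose orthogonal idempotents $f_X\in A$ with sum $1$ and $\chi_Y(f_X)=\delta_{X,Y}$. Then $A=\bigoplus_X\R f_X\oplus\mathfrak J$. Two idempotents $e,e'$ that agree modulo $\mathfrak J$ are conjugate, by the unit $ee'+(1-e)(1-e')$. In particular $e_X$ is conjugate to $\sum_{X'\le X}f_{X'}$.

The dimension of $\overline{eAe'}$ does not change when $e$ and $e'$ are replaced by conjugates. Hence
\[
r(X,Y)=\sum_{X'\le X}\sum_{Y'\le Y}\dim\overline{f_{X'}Af_{Y'}},
\qquad\text{and so}\qquad
\kappa(X,Y)=\dim\overline{f_XAf_Y}.
\]
For $X\ne Y$ we have $f_XAf_Y=f_X\mathfrak Jf_Y$. Also $\overline{f_XAf_X}=\R\overline{f_X}\oplus\overline{f_X\mathfrak Jf_X}$, where the sum is direct because $\mathfrak J$ is nilpotent, and both summands vanish if $\overline{f_X}=0$. Put $F_\lambda=\sum_{\lambda_X=\lambda}f_X$. We conclude that \eqref{eq:new} is equivalent to
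\begin{equation}\label{eq:corner}
\overline{F_\lambda\mathfrak JF_\lambda}=0\quad\text{for all }\lambda .
\end{equation}

Assume \eqref{eq:corner}. Let $E_\lambda\in\R[P]$ be the spectral idempotent of $P$ at $\lambda$. It agrees with $F_\lambda$ modulo $\mathfrak J$, so the two are conjugate and $\overline{E_\lambda\mathfrak JE_\lambda}=0$. Every $\chi_X$ vanishes on $(P-\lambda)E_\lambda$, so this element lies in $E_\lambda\mathfrak JE_\lambda$. Thus $T=\sum_\lambda\lambda\overline{E_\lambda}$, which proves (1).

Now suppose that some $N\in F_{\lambda}\mathfrak JF_{\lambda}$ has $\overline N\ne0$. The elements of $A$ with the same values $\lambda_X$ as $P$ form the affine space $P+\mathfrak J$. It contains $\sum_X\lambda_Xf_X+N$. The image of this element is the sum of a diagonalizable matrix and a commuting nonzero nilpotent matrix, so it is not diagonalizable.

For $Q\in P+\mathfrak J$, the matrix $\overline Q$ is diagonalizable exactly when $\prod_\lambda(\overline Q-\lambda)=0$, the product being over the distinct $\lambda_X$. These $Q$ therefore form a proper algebraic subset of $P+\mathfrak J$. Finally, $P+\mathfrak J$ consists of the elements giving each fibre of $c$ the same mass as $P$ does. Under the hypothesis of (2), the probabilities have nonempty interior in it, and (2) follows.
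\end{proof}

To compare with \eqref{eq:old}, replace $M$ by $\langle S\rangle$, which does not change $T$. Then \eqref{eq:old} depends only on the $\lambda_X$. As noted in~\cite{ASST}, it implies diagonalizability for arbitrary real weights, hence on all of $P+\mathfrak J$. By the proof just given, \eqref{eq:old} implies \eqref{eq:new}. The converse is false.

\begin{example}
Let $M=\{I,E_{11},E_{12},0\}$, a monoid of $2\times2$ matrices, acting on itself. Its algebra is the product of $\R$ with the upper triangular $2\times2$ matrices, so $\kappa(X,X)=1$ for all $X$. Since $\Lambda$ is a chain, every probability of full support is diagonalizable. None of them satisfies \eqref{eq:old}, because $I$ and $E_{12}$ both have trivial right stabilizer.
\end{example}

\subsection{The minimal polynomial}
The next result takes the support into account. A \emph{path} is a sequence $1=u_0,u_1,\dots,u_j$ of distinct elements with $u_i\in u_{i-1}S$. Let $k(\lambda)$ be the largest number of indices $i$ with $\lambda(u_i)=\lambda$, over all paths whose elements act on $\Omega$ as nonconstant maps. If there is no such path, put $k(\lambda)=0$. Condition \eqref{eq:old} forces $k(\lambda)\le1$ for all $\lambda$.

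\begin{theorem}\label{t:minpoly}
Let $P$ be any probability on an $\RR$-trivial monoid $M$ acting on $\Omega$. The minimal polynomial of $T$ divides
\begin{equation}\label{eq:minpoly}
(z-1)\prod_{\lambda\ne1}(z-\lambda)^{k(\lambda)} .
\end{equation}
If $M$ is Karnofsky--Rhodes with respect to the support of $P$ and $\Omega=\zero$, then the minimal polynomial equals \eqref{eq:minpoly}. In that case $T$ is diagonalizable if and only if no branching element has two ancestors $u\ne u'$ with $\lambda(u)=\lambda(u')$.
\end{theorem}

\begin{proof}
The exponent of $z-\lambda$ in the minimal polynomial is the order of the pole of $(z-T)^{-1}$ at $\lambda$. The pole at $1$ is simple because the powers of $T$ are bounded. For $|z|>1$,
\begin{equation}\label{eq:resolvent}
(z-P)^{-1}=\sum_{u\in M}g_u(z)\,u,\qquad g_u(z)=\sum_{t\ge0}\frac{\Pr(Z_t=u)}{z^{t+1}} .
\end{equation}
Sum over the time spent at each element, as in \cite[Proposition~4.8]{ASST}. This gives
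\[
g_u(z)=\sum\frac{\prod_{i=1}^jP(\{a:u_{i-1}a=u_i\})}{\prod_{i=0}^j(z-\lambda(u_i))},
\]
where the sum is over the paths ending at $u$.

Let $V_0\subseteq\R\Omega$ be the space of vectors with coordinate sum zero. It is $T$-invariant, and any stationary distribution spans an invariant complement. Constant maps annihilate $V_0$. If $u$ is nonconstant, then so is every element of a path ending at $u$. Hence \eqref{eq:resolvent} has a pole of order at most $k(\lambda)$ on $V_0$, which proves the divisibility.

Now consider the Karnofsky--Rhodes case, and fix $\lambda\ne 1$ with $k=k(\lambda)\ge1$. Let $N(u)$ be the number of ancestors $u'$ of $u$ with $\lambda(u')=\lambda$. There is exactly one path to $u$, so $g_u$ has a pole of order exactly $N(u)$ at $\lambda$. Every nonconstant element has a branching descendant, so $k$ is the maximum of $N$ over branching elements. Choose a branching $v$ of least depth with $N(v)=k$, and choose $b\in S$ with $vb\ne v$.

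Let $\varphi(u)=(u\pi)(vb\zero)$. Apply $(z-T)^{-1}$ to $b\pi-\pi$ and add the coordinates indexed by $vb\zero$. The result is
\begin{equation}\label{eq:test}
\sum_{u\in M}g_u(z)\bigl(\varphi(ub)-\varphi(u)\bigr).
\end{equation}
If $u$ descends from $vb$, both values of $\varphi$ are $1$. If $u$ is incomparable with $vb$ in the tree, both are $0$. So only ancestors of $v$ contribute, and those with $N(u)<k$ contribute poles of order less than $k$.

Let $u\ne v$ be an ancestor of $v$ with $N(u)=k$. By the choice of $v$ it has a single child $u'$. Then $u\pi=u'\pi$ and $ub\in\{u,u'\}$, so its term vanishes. Finally,
\[
\varphi(vb)-\varphi(v)=1-\frac{P(b)}{1-\lambda(v)}>0
\]
because $v$ is branching. Thus \eqref{eq:test} has a pole of order exactly $k$ at $\lambda$. The last assertion follows, since $\lambda(u)<1$ for every $u\notin\zero$.
\end{proof}

\subsection{Walks with restricted support}
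One might hope that \eqref{eq:new} is necessary for generic probabilities on any generating set. It is not.

\begin{example}\label{e:hidden}
Let $\Omega=\{0,1,2,3,*\}$ and define four maps by
\[
b\colon 0\mapsto1,\qquad f\colon1\mapsto1,\qquad g\colon 1,2\mapsto2,\qquad a\colon 1,2\mapsto3,
\]
all other points being sent to $*$. They generate the monoid with elements $1$, $f$, $g$, $a$, $b$, $gf$, $af$, $gb$, $ab$ and the constant map to $*$. Right multiplication never moves an element backwards in this list, so the monoid is $\RR$-trivial.

Let $P$ have support $\{a,b,f,g\}$, with $P(f)\ne P(g)$. The eigenvalues are $0,0,P(f),P(g),1$. Modulo $\delta_*$, the kernel of $T$ contains $\delta_3$ and $P(f)\delta_0-P(b)(\delta_1-\delta_2)$, so $T$ is diagonalizable. Moving some mass from $a$ to $ab$ preserves every $\lambda_X$ but makes the kernel one-dimensional. Hence \eqref{eq:new} fails.
\end{example}

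\section{A lower bound on the distance to stationarity}\label{s:mixing}

The bound \eqref{eq:upper} can be far from the truth. For the exchange walk on a dihedral group of order $2k$ (see Section~\ref{s:exchange}), we have $\Delta(1)=0$ while $\tau\ge k$. In particular, the equality between the two sides displayed in \cite[Section~4.6]{ASST} must be read as an inequality.

The reason is that, in this example, the right walk has no choice left to make long before it is absorbed. We measure the remaining choice by
\[
\rho_t=(Z_t\pi)(Z_\infty),
\]
the conditional probability, given $Z_t$, of the final value that actually occurs. It is computed by \eqref{eq:product}.

\begin{theorem}\label{t:lower}
Let $M$ be Karnofsky--Rhodes with respect to the support of $P$, and suppose that its tree has depth $D\geq 1$. For the walk on $\zero$, all $t\ge0$ and all $0<\varepsilon<1$,
\[
\Pr(\rho_t\le\varepsilon/D)-\varepsilon\ \le\ \Delta(t)\ \le\ \Pr(\tau>t).
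\]
\end{theorem}

\begin{proof}
Only the first inequality is new. For $\alpha\in\zero$ let
\[
U_\alpha=\{u\in M:(u\pi)(u\alpha)\le\varepsilon/D\},\qquad E_\alpha=\{u\alpha:u\in U_\alpha\}.
\]
The set $U_\alpha$ contains no leaf. Let $p(u)$ be the probability that the right walk visits $u$. In a tree the walk must visit $u$ in order to end at $u\alpha$, so $\pi(u\alpha)=p(u)\,(u\pi)(u\alpha)$. The walk visits at most $D$ elements that are not leaves. Therefore
\[
\pi(E_\alpha)\le\frac\varepsilon D\sum_{u\notin\zero}p(u)\le\varepsilon .
\]
Since $T^t\delta_\alpha$ is the law of $Z_t\alpha$, we obtain $\Delta(t)\ge\Pr(Z_t\in U_\alpha)-\varepsilon$. Now average over $\alpha$, drawn from $\pi$ independently of $Z_t$. The pair $(Z_t,Z_t\alpha)$ then has the same law as $(Z_t,Z_\infty)$, so $\Pr(Z_t\in U_\alpha)$ averages to $\Pr(\rho_t\le\varepsilon/D)$.
\end{proof}

\begin{example}\label{e:affine}
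The Karnofsky--Rhodes hypothesis cannot be dropped from this theorem, or from the equality in Theorem~\ref{t:minpoly}. Let $N$ be a nilpotent matrix of index $n$ acting on $\mathbb F_2^n$, and let $P$ be uniform on the maps $\omega\mapsto N\omega+b$. They generate an $\RR$-trivial monoid whose minimal ideal, the set of constant maps, is a copy of $\mathbb F_2^n$. The chain is stationary after one step, so its minimal polynomial is $z(z-1)$. However, $k(0)=n$ and $\rho_1=2^{1-n}$, while the right walk makes only $n$ moves.
\end{example}

\section{The Toom--Tsetlin model with interlibrary loan}\label{s:toom}

\subsection{The model and its spectrum}
Let $\widetilde\Omega$ be the set of words containing exactly $L$ copies of each of the letters $b_1,\dots,b_m$. For $j\in[L]=\{1,\dots,L\}$, the operator $\partial_{i,j}$ removes the $j$-th copy of $b_i$ and reinserts it directly after the $(j-1)$-st copy, or at the front if $j=1$. Keeping only the first $L$ letters induces an action on $\Omega=\{b_1,\dots,b_m\}^L$. The model with interlibrary loan applies $\partial_{i,j}$ to $\Omega$ with probability $x_{i,j}$ \cite[Sections~6.2 and~6.3]{ASST}.

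This is a walk of a free tree monoid. Its lattice consists of the tuples $R=(R_1,\dots,R_m)$ of subsets of $[L]$ under reverse inclusion, and $\lambda_R=\sum_i\sum_{j\in R_i}x_{i,j}$. Let $d_{(k_1,\dots,k_m)}$ be the number of rearrangements of $b_1^{k_1}\cdots b_m^{k_m}$ that differ from this word in every position, with $d_{(0,\dots,0)}=1$. The following proves \cite[Conjecture~6.8]{ASST}.

\begin{theorem}\label{t:toom}
Put $D_i=[L]\setminus R_i$. If every $D_i$ is empty, then $\mult(R)=1$. If every $D_i$ is nonempty and $\sum_i\max D_i\le L+m-1$, then
\[
\mult(R)=(m-1)\,d_{(|D_1|-1,\dots,|D_m|-1)} .
\]
In all other cases $\mult(R)=0$.
\end{theorem}

\subsection{Proof of Theorem~\ref{t:toom}}
By \cite[Section~6.4]{ASST}, an idempotent for the tuple $U$ is $e_U=\prod_{i=1}^m\prod_{j\in U_i}\partial_{i,j}$, where $i$ increases and $j$ decreases from left to right. By \eqref{eq:mult}, it suffices to check that the proposed values satisfy $|e_U\Omega|=\sum_{R\supseteq U}\mult(R)$ for all $U$.

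Write $C_i=[L]\setminus U_i=\{c_{i,1}<\dots<c_{i,r_i}\}$ and put $c_{i,r_i+1}=L+1$. The copies of $b_i$ numbered below $c_{i,1}$ form its \emph{head}, which may be empty. For $1\le k\le r_i$, those numbered from $c_{i,k}$ to $c_{i,k+1}-1$ form its $k$-th \emph{block}.

In $e_U$ the operators of $b_i$ are applied with $j$ increasing. Together they bring the head of $b_i$ to the front and gather each block behind its first copy, without changing the order of anything else. They insert letters only at the front or directly after a $b_i$, so they do not break up what was assembled for $b_{i+1},\dots,b_m$. Hence every word of $e_U\widetilde\Omega$ consists of the heads of $b_1,\dots,b_m$, in this order, followed by a shuffle of the $m$ sequences of blocks. The same description shows that $e_U$ fixes every such word. The set $e_U\Omega$ consists of the prefixes of length $L$ of these words.

A sequence in $[m]$ with $k_i\le r_i$ entries equal to $i$ describes the beginning of a shuffle. Including the heads, it spells a word of length $\sum_i(c_{i,k_i+1}-1)$. Call the sequence \emph{short} if this length is less than $L$. A short sequence has $k_i<r_i$ for all $i$, so it can be continued in all $m$ ways, and the continuations spell different letters at a position at most $L$.

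Thus $e_U\Omega$ is in bijection with the leaves of the full $m$-ary tree whose internal vertices are the short sequences. Such a tree with $s$ internal vertices has $1+(m-1)s$ leaves. Writing $t_i=c_{i,k_i+1}$, we get
\[
|e_U\Omega|=1+(m-1)\sum_{\substack{t\in C_1\times\dots\times C_m\\ t_1+\dots+t_m\le L+m-1}}\binom{k_1+\dots+k_m}{k_1,\dots,k_m},
\]
where $k_i$ is the size of $C_i^{<t_i}=\{c\in C_i:c<t_i\}$.

Classify the rearrangements of $b_1^{k_1}\cdots b_m^{k_m}$ by the positions in which they differ from that word. This shows that the multinomial coefficient is the sum of $d_{(|D_1'|,\dots,|D_m'|)}$ over all choices of subsets $D_i'\subseteq C_i^{<t_i}$. Setting $D_i=D_i'\cup\{t_i\}$ gives
\[
|e_U\Omega|=1+(m-1)\sum_{\substack{\emptyset\ne D_i\subseteq C_i\ (1\le i\le m)\\ \sum_i\max D_i\le L+m-1}}d_{(|D_1|-1,\dots,|D_m|-1)},
\]
which is the required identity.\qed

\section{The exchange walk on a Coxeter group}\label{s:exchange}

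\subsection{The walk and its mixing time}
We use standard facts on Coxeter groups from~\cite{BB}. Let $(W,S)$ be a finite Coxeter system of rank $n$, and let $P$ be a probability with support $S$. A step of the \emph{exchange walk} takes a reduced word for $w_0$, prefixes a letter $s$ drawn from $P$, and deletes the unique old letter whose removal again leaves a reduced word for $w_0$.

By \cite[Section~8]{ASST}, this is the walk on the minimal ideal of a Karnofsky--Rhodes monoid. Its elements are all the reduced words of $W$. Right multiplication by $s$ appends $s$ if the result is reduced, and does nothing otherwise. Thus $Z_t$ is a reduced word for the Demazure product of $\xi_1\cdots\xi_t$, which is the largest product of a subword in the Bruhat order~\cite{KM}.

For $J\subseteq S$, let $w_J$ be the longest element of $\langle J\rangle$. Let $\tau_J$ be the first $t$ such that $\xi_1\cdots\xi_t$ contains a reduced word for $w_J$ as a subword. Then $\tau=\tau_S$.

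\begin{example}
In the symmetric group on at least four letters, $s_2$ and $s_2s_1s_3s_2$ have the same right descent set, and the latter is branching. By Theorem~\ref{t:minpoly}, the exchange walk is not diagonalizable for any $P$.
\end{example}

Let $F_1$ and $F_2$ be the GOE and GUE Tracy--Widom distribution functions.

\begin{theorem}\label{t:exchange}
The exchange walk has the following properties.
\begin{enumerate}
\item Let $p=\min_{s\in S}P(s)$, and let $h$ be the largest Coxeter number of an irreducible component of $W$. Then $\Delta(t)\le n\,6^he^{-pt/2}$, so the mixing time is $O((h+\log n)/p)$.
\item Let $P$ be uniform and fix $x\in\R$. As $n\to\infty$,
\begin{align*}
\Delta\bigl(\lfloor2n^2+2^{1/3}xn^{4/3}\rfloor\bigr)&\longrightarrow1-F_1(x)&&\text{in type }A_n,\\
\Delta\bigl(\lfloor4n^2+2^{4/3}xn^{4/3}\rfloor\bigr)&\longrightarrow1-F_2(x)&&\text{in types }B_n\text{ and }D_n.
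\end{align*}
In particular, every sequence of irreducible finite Coxeter groups with rank tending to infinity exhibits cutoff at $4\ell(w_0)$.
\end{enumerate}
\end{theorem}

The first part improves the bound $O(\ell(w_0)/p)$ of \cite[Theorem~8.1]{ASST}. We prove it now and postpone the second part to Section~\ref{ss:proof}.

\begin{proof}[Proof of Theorem~\ref{t:exchange}(1)]
Consider an irreducible component with Coxeter number $h'$. Two-colour its diagram, and let $c_1,c_2$ be the products of the generators of each colour. The word $c_1c_2c_1\cdots$ with $h'$ factors is a reduced word for the longest element \cite[Chapter~V, \S6, Exercise~2]{Bourbaki}.

For a letter $s$ of the $j$-th factor, define $G(s,j)$ to be the first index $t$ with $\xi_t=s$ that exceeds $G(s',j-1)$ for all neighbours $s'$ of $s$. For $j=1$ there is no constraint. The letters at these indices form a word that differs from $c_1c_2c_1\cdots$ only by commutations. Hence $\tau$ is at most the largest $G(s,j)$ over all components, and only the last $j$ for each $s$ matters.

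Tracing back through maximizing neighbours, we see that $G(s,j)$ is the first time at which some $j$-letter walk in the diagram ending at $s$ occurs as a subword. The diagram has degrees at most $3$, so at most $n3^h$ walks are involved. A fixed word with at most $h$ letters fails to occur by time $t$ with probability at most
\[
\Pr(\operatorname{Bin}(t,p)<h)\le2^h(1-p/2)^t .
\]
A union bound and \eqref{eq:upper} finish the proof.
\end{proof}

\subsection{Reduction to absorption times}
From now on $P$ is uniform, $n$ is large, and $W$ has type $A_n$, $B_n$ or $D_n$. In type $A$ the generators are $s_1,\dots,s_n$. In the other types they are $s_0,\dots,s_{n-1}$. In type $B$ the product $s_0s_1$ has order $4$. In type $D$ both $s_0$ and $s_1$ are adjacent to $s_2$. Define subsets $J_i$ and words $\theta_i$ as follows, where $k=n-1-i$:
\[
\begin{array}{lll}
A\colon& J_i=\{s_{i+1},\dots,s_{n-i}\},&\theta_i=s_{n-i}\cdots s_{i+2}\,s_{i+1}\,s_{i+2}\cdots s_{n-i},\\
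B\colon& J_i=\{s_0,\dots,s_k\},&\theta_i=s_k\cdots s_1\,s_0\,s_1\cdots s_k,\\
D\colon& J_i=\{s_0,\dots,s_k\},&\theta_i=s_k\cdots s_2\,s_1s_0\,s_2\cdots s_k .
\end{array}
\]
In each case $\theta_i$ is reduced and $w_{J_i}=w_{J_{i+1}}\theta_i$. The subsystem $J_i$ has the same type as $W$ and rank at least $n-2i$.

\begin{proposition}\label{p:sandwich}
Let $K=\lceil\log_2(n\,\ell(w_0))\rceil$ and $q=3K+2$. For all $t$,
\[
\Pr(\tau_{J_q}>t)-\frac1n\ \le\ \Delta(t)\ \le\ \Pr(\tau_S>t).
\]
\end{proposition}

The proof uses two lemmas on words.

\begin{lemma}\label{l:peel}
Let $y$ be a subword of $\theta_0$. If $xy$ contains a reduced word for $w_{J_i}$ as a subword, then $x$ contains a reduced word for $w_{J_{i+1}}$.
\end{lemma}

\begin{proof}
Write the reduced word as $x'y'$, with $x'$ a subword of $x$ and $y'$ a subword of $y$. The word $y'$ uses only letters of $J_i$ and has no two equal consecutive letters. So it is a subword of $\theta_i$, and $y'\le\theta_i$ in the Bruhat order. Multiplication by $w_{J_i}$ reverses this order on $\langle J_i\rangle$. Hence
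\[
x'=w_{J_i}(y')^{-1}\ge w_{J_i}\theta_i^{-1}=w_{J_{i+1}},
\]
and the subword property applies.
\end{proof}

\begin{lemma}\label{l:rigid}
If $y$ is the only reduced word for its product, then $y$ is a subword of $\theta_0\theta_0$.
\end{lemma}

\begin{proof}
No commutation or braid move applies to $y$. So $y$ is a walk in the diagram that can backtrack only across the edge $\{s_0,s_1\}$ of type $B$, and never does so twice in a row. Such a walk is a subword of $\theta_0$, unless it is $s_0s_1s_0$ in type $B$, or $s_0s_2s_1$ or $s_1s_2s_0$ in type $D$. These three words are subwords of $\theta_0\theta_0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:sandwich}]
Write $Z_\infty=Z_ty$ as words. Call a letter of $y$ \emph{free} if it is appended to a branching element, and \emph{forced} otherwise. Suppose that $y$ has at most $K$ free letters. They cut the forced letters into at most $K+1$ runs.

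Each run is the only reduced word for its product, since a second one would produce a branching element at the first place where the two differ. By Lemma~\ref{l:rigid}, $y$ is a subword of $\theta_0^{\,q}$. Applying Lemma~\ref{l:peel} $q$ times shows that $Z_t$ contains a reduced word for $w_{J_q}$. As $Z_t$ is a subword of $\xi_1\cdots\xi_t$, we get $\tau_{J_q}\le t$.

So if $\tau_{J_q}>t$, then $y$ has more than $K$ free letters. Each of them contributes a factor at most $1/2$ to \eqref{eq:product}, whence $\rho_t\le2^{-K}\le 1/(n\,\ell(w_0))$. Apply Theorem~\ref{t:lower} with $D=\ell(w_0)$ and $\varepsilon=1/n$.
\end{proof}

\subsection{The oriented swap process}
Give each generator an independent Poisson clock of rate $1$. The \emph{oriented swap process} starts at the identity of $W$. When the clock of $s$ rings, it moves from $w$ to $w*s$, the longer of $w$ and $ws$. Let $\sigma(W)$ be the time at which it reaches $w_0$. In type $B$, write $\sigma(B_n;\beta)$ for this time when the clock of $s_0$ has rate $\beta$ instead.

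We use the following limits in distribution, due to \cite[Theorem~1.2]{BGR} and \cite[Section~1.4]{He} respectively:
\begin{equation}\label{eq:known}
\frac{\sigma(A_n)-2n}{(2n)^{1/3}}\Rightarrow F_1,\qquad
\frac{\sigma(B_n;\beta)-4n}{2^{4/3}n^{1/3}}\Rightarrow F_2\quad\text{for fixed }\beta>\tfrac12 .
\end{equation}
We deduce the limit in type $D$ by comparison, using monotone couplings of the kind that is standard for exclusion processes.

\begin{theorem}\label{t:typeD}
In the stochastic order, $\sigma(B_{n-1};2)\le\sigma(D_n)\le\sigma(B_n;1)$. Consequently $(\sigma(D_n)-4n)/(2^{4/3}n^{1/3})\Rightarrow F_2$.
\end{theorem}

\begin{proof}
Write signed permutations as $x=(x_1,\dots,x_n)$, starting from $(1,\dots,n)$. For $i\ge1$, a ring of $s_i$ sorts $(x_i,x_{i+1})$ into decreasing order. In type $B$, a ring of $s_0$ replaces $x_1$ by $-|x_1|$. In type $D$, it replaces $(x_1,x_2)$ by $(-x_2,-x_1)$ if $x_1+x_2>0$. Let $x$ be the process of type $D_n$. It is absorbed exactly when $x=(\pm1,-2,\dots,-n)$.

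\smallskip
\emph{Upper bound.} Put $x^*=(-|x_1|,x_2,\dots,x_n)\in B_n$. Say that a ring is of the \emph{first kind} if it is a ring of $s_1$ with $x_1<0$, or of $s_0$ with $x_1>0$, just before the ring. The other rings of $s_0$ and $s_1$ are of the \emph{second kind}. The relabelling depends only on the past. So the rings of the first kind form a Poisson process of rate $1$, independent of the clocks of $s_2,\dots,s_{n-1}$.

Write $x^*=(-a,b,\dots)$ with $a>0$. A ring of the first kind changes $x^*$ to $(-|b|,-a,\dots)$ if $b>-a$, and otherwise fixes it. That is, it sends $x^*$ to $(x^**s_1)*s_0$, computed in $B_n$. A ring of the second kind changes $x^*$ to $(-b,a,\dots)$ if $b>a$, and otherwise fixes it. This change is right multiplication by the reflection in the root $e_1+e_2$. Since $x^*$ sends that root to the positive root $e_b-e_a$, the change increases $x^*$ in the Bruhat order of $B_n$.

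Run a process $y$ of type $B_n$, using the rings of the first kind for $s_1$, the clocks of $x$ for $s_2,\dots,s_{n-1}$, and a new independent clock for $s_0$. Each map $w\mapsto w*s$ preserves the Bruhat order and satisfies $w*s\ge w$. Moreover $x^**s_0=x^*$. By induction on the rings, $y\le x^*$ at all times. When $y$ reaches $(-1,\dots,-n)$, so has $x^*$, and $x$ is absorbed.

\smallskip
\emph{Lower bound.} Now let $y=(y_2,\dots,y_n)$ start from $(2,\dots,n)$. For $i\ge2$, let $s_i$ act on $y$ as it does on $x$. Replace $y_2$ by $-|y_2|$ whenever $s_0$ or $s_1$ rings. This is a process of type $B_{n-1}$ with $\beta=2$. Put
\[
H_{a,j}(x)=|\{i\ge j:x_i<a\}|\qquad\bigl(a\in\{\pm\tfrac32,\pm\tfrac52,\dots\},\ 2\le j\le n+1\bigr).
\]
We claim that $H_{a,j}(x)\le H_{a,j}(y)$ for all $a,j$ at all times. Initially the two sides are equal. For $i\ge2$, a ring of $s_i$ replaces $H_{a,i+1}$ by $\min(H_{a,i},H_{a,i+2}+1)$ in both processes and changes nothing else. This preserves the claim.

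A ring of $s_0$ or $s_1$ affects only $j=2$, and after it $y_2<0$. For $a>0$ we then have
\[
H_{a,2}(x)\le H_{a,3}(x)+1\le H_{a,3}(y)+1=H_{a,2}(y).
\]
Also, $H_{-a,2}+(n-1)-H_{a,2}$ counts the entries in positions $2,\dots,n$ whose absolute value exceeds $a$. This count is at least as large for $y$ as for $x$, because $y$ carries all the absolute values $2,\dots,n$. Adding the two inequalities gives $H_{-a,2}(x)\le H_{-a,2}(y)$, and the claim follows.

When $x$ is absorbed, the claim with $a=\frac12-j$ gives $y_j\le-j$ for every $j\ge2$. So $y$ is absorbed too. The limit law now follows from \eqref{eq:known}.
\end{proof}

\subsection{Proof of Theorem~\ref{t:exchange}(2)}\label{ss:proof}
Realize $\xi_1,\xi_2,\dots$ as the sequence of rings of $n$ Poisson clocks of rate $1$. Let $J$ be $S$ or $J_q$, and let $\sigma_J$ be the time of ring number $\tau_J$. A reduced word for $w_J$ uses only letters of $J$. Hence $\sigma_J$ is the absorption time of the oriented swap process on $\langle J\rangle$, a group of the same type as $W$ and of rank $n-O(\log n)$.

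By \eqref{eq:known} and Theorem~\ref{t:typeD}, for both choices of $J$ we have
\[
\frac{\sigma_J-2n}{(2n)^{1/3}}\Rightarrow F_1\ \text{ in type }A,\qquad
\frac{\sigma_J-4n}{2^{4/3}n^{1/3}}\Rightarrow F_2\ \text{ in types }B\text{ and }D.
\]
In particular $\sigma_J\le5n$ with probability tending to $1$. By Doob's maximal inequality, the number of rings up to time $s$ differs from $ns$ by $O(n)$ in probability, uniformly for $s\le5n$. Therefore $(\tau_J-n\sigma_J)/n^{4/3}\to0$ in probability.

Since $F_1$ and $F_2$ are continuous, the two bounds of Proposition~\ref{p:sandwich} converge to the same limit, namely the one stated. Finally, $\ell(w_0)$ equals $n(n+1)/2$, $n^2$ and $n(n-1)$ in types $A_n$, $B_n$ and $D_n$ respectively, and these are the only irreducible types of rank greater than $8$.\qed

\end{document}
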